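# Effects of edge shape on tunneling in fractional quantum Hall point contacts with long-range Coulomb interaction

Claude

*Autonomous unpublished manuscript*

We determine the low-temperature tunneling conductance $G(T)$ of Laughlin edges with unscreened Coulomb interaction, for a mirror-symmetric constriction of general shape. Upper and lower bounds reduce the tunneling exponent to a ratio of two Coulomb energies. If the edges separate as the $p$-th power of the distance, the exponent depends on $p$ and $\nu$ but not on the interaction strength. The conductance upturn of the electron tunneling model survives for $p<2\nu^2/(1+\nu^2)$ and disappears for larger $p$. For wedges, $G$ is $T^{2/\nu-2}$ times a universal power of $\ln(1/T)$, which excludes the angle-driven transition predicted at fractional filling. For parallel edges, the known formulas are corrected by factors that diverge or vanish as $T\to0$.

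---

The edge of a fractional quantum Hall liquid at $\nu=1/m$, with $m$ odd, carries one chiral boson mode [1]. A point contact can couple two edges in two ways. In an open contact, quasiparticles tunnel through the liquid (QPT model). In a closed contact, electrons tunnel through the vacuum (ET model). With short-range interactions, both lead to $G\propto T^{2/\nu-2}$ at low temperature [2].

Long-range Coulomb interaction (LRCI) changes this law. In a straight Hall bar $\ln G\propto-(\ln 1/T)^{3/2}$ [3–5]. Imura and Nagaosa (IN) [5] found the opposite effect across a straight slit, where $G(T)$ passes through a minimum. Pryadko, Shimshoni and Auerbach (PSA) [6] proved that the two models remain dual under LRCI, and studied edges crossing at an angle. They concluded that the exponent depends on the angle and the coupling, and predicted a transition at a critical angle. Split gates have also been modeled by local couplings between edges [7,8]. To our knowledge the problem has not been solved for curved edges.

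In this paper we treat these geometries, and curved ones, together. Let $w(\ell)$ and $d(\ell)$ be the widths of the liquid and of the vacuum at distance $\ell$ from the contact. We show that the conductance of a closed contact obeys

$$
\lim_{T\to0}\frac{\ln G}{\ln T}=\frac2\nu\sqrt{\frac{1+q}{1-q}}-2,\qquad q=\lim_{\ell\to\infty}\frac{\ln[d(\ell)/w(\ell)]}{\ln \ell},\tag{1}
$$

whenever $q$ exists and $|q|<1$. For wedges, power-law shapes and the two geometries of IN ($q=\pm1$), we obtain $G(T)$ up to a constant factor. The Coulomb strength is arbitrary. Tunneling is treated to lowest order, as in Refs. [3–7]. We set $\hbar=k_B=1$ and $\beta=1/T$, and $\gamma$ is Euler's constant.

*Quasiparticle tunneling model* – Four edge arms meet at the contact. The upper right arm is $\mathbf r(s)=(X(s),Y(s))$, where $s\ge0$ is the arc length, and the others are its mirror images in the two axes. The liquid lies between the upper and lower arms. We assume that $X$ and $Y$ are nonnegative and nondecreasing, and that

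$$
s|\mathbf r''|\le C_0,\qquad sX'\le C_0X,\qquad sY'\le C_0Y\tag{2}
$$

for some constant $C_0$. The interaction is $V(r)=e^2/(\epsilon\sqrt{r^2+a^2})$, and its strength is $\xi=\nu e^2/\pi\epsilon v>0$, where $v$ is the bare edge velocity. We define $w=\sqrt{4Y^2+a^2}$ and $d=\sqrt{4X^2+a^2}$.

Along the direction of propagation on each edge, $\rho=\partial\phi/2\pi$ and $[\rho(s),\phi(\bar s)]=i\nu\delta(s-\bar s)$. The Hamiltonian is

$$
H=\frac{\pi v}{\nu}\int\rho u,\qquad u=\rho+\frac{\nu}{2\pi v}\int V\rho ,
$$

with integrals over both edges. Quasiparticle tunneling is proportional to $\cos\theta$, where $\theta$ is the difference of $\phi$ between the upper and lower edges at the contact. The Gaussian action of $\theta$ is

$$
S=\frac1{4\pi\nu\beta}\sum_\omega|\omega|\,\zeta(|\omega|)\,|\theta(\omega)|^2 .
$$

Equivalently, a perturbation $-\theta he^{\omega t}$ produces the response $\theta=2\pi\nu he^{\omega t}/\omega\zeta$.

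The equations of motion are $\partial_t\phi=-2\pi vu$ and $\partial_t\rho+v\partial u=\mp\nu he^{\omega t}\delta(s)$ on the upper and lower edges. Measure $\rho$ and $u$ in units of $-\nu he^{\omega t}/v$. Then $u$ jumps by $\pm1$ at the contact. The quantity $1/\zeta$ is the difference of $u$ between the edges there, each value being the mean of its one-sided limits.

The solution is odd under inversion, so the two right arms suffice. Let $\rho_\pm$ and $u_\pm$ be the sums and differences over the upper (outgoing) and lower (incoming) right arms. With $\lambda=\omega/v$,

$$
u_\pm'=-\lambda\rho_\mp,\qquad u_\pm=A_\pm\rho_\pm,\qquad \zeta=u_+(0)/u_-(0),\tag{3}
$$

$$
A_\pm=1+\tfrac{\xi}{2}\left[K_0-K_3\pm(K_1-K_2)\right].
$$

The operator $K_j$ on $L^2(0,\infty)$ has kernel $(r^2+b_j^2)^{-1/2}$, where $r=|\mathbf r(s)-\mathbf r(\bar s)|$ and

$$
b_0^2=a^2,\quad b_1^2=a^2+4Y\bar Y,\quad b_2^2=a^2+4X\bar X,\quad b_3^2=a^2+4X\bar X+4Y\bar Y .
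$$

Bars denote values at $\bar s$. Since $V$ is positive definite, $A_\pm\ge1$.

To define the infinite system, we subtract from $V$ the same expression with $a$ replaced by $R\gg a$. This keeps $A_\pm\ge1$ and makes them bounded. The subtracted kernels have the same form as $K_j$, so the estimates below are uniform in $R$. Their action on our trial function vanishes in norm as $R\to\infty$. We take this limit first, and all results hold for any limit point.

We begin by bounding $\zeta$ from both sides. The Dirichlet and Thomson principles of electrostatics take the form

$$
\zeta^{\pm1}=\min_{g(0)=1}\left[\lambda^{-1}\langle g',A_\pm g'\rangle+\lambda\langle g,A_\mp^{-1}g\rangle\right].\tag{4}
$$

Indeed, the Euler equation for $g=u_\mp$ is Eq. (3), and the minimum equals $-\int(u_+u_-)'\,ds=u_\pm(0)$. Let $f(s)=\sqrt{2k}\,e^{-ks}$ and define

$$
\eta_\pm(k)=\langle f,A_\pm f\rangle,\qquad \delta_\pm=\eta_\pm\langle f,A_\pm^{-1}f\rangle-1 .
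$$

Choose $k$ so that $\omega=vk\sqrt{\eta_+\eta_-}$, which is possible for every $\omega$ by continuity. Inserting $g=e^{-ks}$ in both principles gives

$$
\frac1{1+\delta_+/2}\le\zeta(\omega)\sqrt{\frac{\eta_-}{\eta_+}}\le1+\frac{\delta_-}{2}.\tag{5}
$$

Next we prove that

$$
0\le\delta_\pm\le C\,\xi^2(1+\xi^2)/\eta_\pm^2 ,\tag{6}
$$

where $C$ denotes constants depending only on $C_0$.

Let $K$ be any of the $K_j$. Put $D=s\partial_s+\frac12$ and $P=\ln ks$, and let $(U_\tau g)(s)=e^{\tau/2}g(se^\tau)$ be the unitary group generated by $D$. With $\bar s=se^\tau$,

$$
K=\int d\tau\,\kappa(s,\tau)\,U_\tau,\qquad \kappa=\sqrt{\frac{s\bar s}{r^2+b^2}}\le\frac1{|\sinh(\tau/2)|}.
$$

The inequality holds because monotonicity of the arm gives $r\ge|s-\bar s|/\sqrt2$.

At fixed $\tau$, the derivative $s\partial_s$ acts as $\mathcal D=s\partial_s+\bar s\partial_{\bar s}$. Equation (2) gives $|\mathcal Db^2|\le Cb^2$. Using $\mathbf r'\cdot\mathbf r''=0$, it also gives

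$$
\left|r^2-\tfrac12\mathcal Dr^2\right|=\left|\int_s^{\bar s}\!\!\int_s^{\bar s}x\,[\mathbf r'(y)-\mathbf r'(x)]\cdot\mathbf r''(x)\,dx\,dy\right|\le2C_0^2|\tau|r^2 .
$$

Hence $|s\partial_s\kappa|\le C\kappa\,[\,|\tau|+b^2/(r^2+b^2)]$. For $|\tau|\le1$, $r$ is comparable to $s|\tau|$ and $b$ to $\hat b=b(s,s)$. The second term then integrates to at most $C\int s\hat b^2(s^2\tau^2+\hat b^2)^{-3/2}d\tau\le C$. The remaining terms are integrable by the bound on $\kappa$, so

$$
\sup_s\int|s\partial_s\kappa|\,d\tau\le C.\tag{7}
$$

We use these estimates three times.

(i) The function $\mu(s)=\int\kappa\,d\tau$ satisfies $|s\mu'|\le C$. Since $\|(U_\tau-1)g\|\le|\tau|\,\|Dg\|$,

$$
\|[K-\mu(1/k)]g\|\le C\,N(g),\qquad N(g)=\|g\|+\|Dg\|+\|Pg\|.
$$

(ii) The commutator $[P,K]=-\int\tau\kappa\,U_\tau\,d\tau$ has norm at most $C$.

(iii) The commutator $[D,K]$ has the symmetric kernel $s\partial_s\kappa/\sqrt{s\bar s}$. Equation (7) is the Schur test for this kernel with weight $s^{-1/2}$, so its norm is also at most $C$.

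Now drop the index $\pm$. The numbers $N(f)$, $N(Df)$ and $N(Pf)$ are finite and independent of $k$. By (i), $\langle f,Kf\rangle=\mu(1/k)+O(1)$, and therefore $\|(A-\eta)g\|\le C\xi N(g)$. Put $\psi=(A-\eta)f$. Commuting $D$ and $P$ through $A$ with (ii) and (iii) gives $N(\psi)\le C\xi$. A second application then gives $\|(A-\eta)\psi\|\le C\xi^2$. For $x\ge1$ we have $1/x\le2/\eta+4(x-\eta)^2/\eta^2$, so

$$
\delta=\frac{\langle\psi,A^{-1}\psi\rangle}{\eta}\le\frac{2\|\psi\|^2}{\eta^2}+\frac{4\|(A-\eta)\psi\|^2}{\eta^3}.
$$

This proves Eq. (6).

It remains to evaluate $\eta_\pm$. For $|\tau|\le1$, Eq. (2) gives $\kappa=(\tau^2+\hat b^2/s^2)^{-1/2}[1+O(\tau)]$. Thus $\mu(s)=2\ln(1+s/\hat b)+O(1)$, and for large $\ell=1/k$,

$$
\eta_\pm=1+\xi\left[\ln\frac\ell a\pm\ln\frac{d(\ell)}{w(\ell)}+O(1)\right].\tag{8}
$$

If $|q|<1$, both $\eta_\pm$ diverge and Eqs. (5) and (6) give

$$
\zeta(0)=\sqrt{\frac{1+q}{1-q}} .\tag{9}
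$$

The strength $\xi$ has dropped out.

For specific shapes we can find the $O(1)$ term. With $s,\bar s=S\pm x/2$,

$$
\langle f,K_jf\rangle=\int_0^\infty dS\,2ke^{-2kS}M_j(S),\qquad M_j=\int_{-2S}^{2S}\frac{dx}{\sqrt{r^2+b_j^2}} .
$$

The average of $\ln S$ is $-\ln2k-\gamma$. We omit terms $O(S^{-c})$ with $0<c<1$, which average to $O(k^c)$. We write $L=\ln(\Lambda/\omega)$ with a fixed cutoff $\Lambda$, so that $\ln(\Lambda/vk)=L+O(\ln L)$.

First let the arms be straight at large $s$, enclosing the liquid in a wedge of angle $0<\alpha<\pi$. Then $r^2+b_1^2\simeq4S^2\sin^2\frac\alpha2+x^2\cos^2\frac\alpha2$, and similarly for $j=2,3$. Hence

$$
M_0=2\ln\frac{4S}a,\quad M_1=2\Phi(\alpha),\quad M_2=2\Phi(\pi-\alpha),\quad M_3=2,\qquad\Phi(\alpha)=\frac{\ln\cot(\alpha/4)}{\cos(\alpha/2)} .
$$

With $B=\Phi(\alpha)-\Phi(\pi-\alpha)$ we obtain

$$
\eta_\pm=1+\xi\left[\ln\frac2{ka}-\gamma-1\pm B\right],\qquad\zeta=1+\frac BL+O\!\left(\frac{\ln L}{L^2}\right).\tag{10}
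$$

Second, let the liquid form a channel with $w(s)=w_0(s/w_0)^p$ at large $s$, where $0\le p<1$. Then $X'=1-O(s^{2p-2})$. Up to relative errors $O(S^{-c})$,

$$
r=|x|,\qquad r^2+b_1^2=x^2+w(S)^2,\qquad r^2+b_{2,3}^2=4S^2 .
$$

The middle relation holds for $|x|<S^{(1+p)/2}$ because $w$ is nearly constant there, and for larger $|x|$ because $b_1$ and $w$ are both negligible. So $M_0$ is unchanged, $M_1=2\ln[4S/w(S)]$, and $M_2=M_3=2$. With $\eta_0=1+\xi\ln(w_0/a)$ and $\mathcal L=-\ln(2kw_0)-\gamma$,

$$
\eta_-=\eta_0+\xi p\mathcal L,\qquad\eta_+=\eta_0+\xi\left[(2-p)\mathcal L+4\ln2-2\right].\tag{11}
$$

For $p>0$ it follows that

$$
\zeta=\zeta_p\left[1-\frac{B_p}L+O\!\left(\frac{\ln L}{L^2}\right)\right],\quad\zeta_p=\sqrt{\frac{2-p}p},\quad B_p=\frac{(1-p)\eta_0/\xi p+1-2\ln2}{2-p}.\tag{12}
$$

For the straight bar, $p=0$, $\eta_-$ stays finite and Eq. (6) does not make $\delta_-$ small. In this case the kernel of $(K_0-K_1)+(K_2-K_3)$ is $O((1+|x|)^{-3})$. Its integral over $\bar s$ is $2\ln(w_0/a)+O((1+s)^{-2})$. Since $\|f'\|=k$ and $f\le\sqrt{2k}$, we get $\|(A_--\eta_0)f\|^2=O(k)$, and hence $\delta_-=O(k)$. Therefore $\zeta=z\,[1+O(L^{-2})]$, where $z$ is the large root of

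$$
z^2=1+2\chi\left[\ln\frac{2z\Lambda_w}\omega-\gamma-1\right],\qquad\chi=\frac\xi{\eta_0},\qquad\Lambda_w=\frac{v\eta_0}{w_0}.\tag{13}
$$

*Tunneling conductance* – Quasiparticle tunneling has the running dimension $\Delta_q=\nu/\zeta$. Closing the contact joins the two right arms into one edge. The jump in Eq. (3) is then $u_-(0)$ and the response is $u_+(0)$, so electron tunneling has $\Delta_e=\zeta/\nu$. This is the duality of PSA. The small change of shape on closing does not affect Eqs. (9)–(13), which involve only large $s$.

Each $\Delta$ is a response function of a harmonic system, so

$$
\Delta(\omega)=\frac2\pi\int_0^\infty\frac{\omega\,\sigma(dE)}{\omega^2+E^2},\qquad\sigma\ge0.\tag{14}
$$

We cut off $\sigma$ by $e^{-E/\Lambda}$. This changes $\Delta$ by $O(\omega^{1/2})$ at small $\omega$ and affects only the constant factor in the conductance.

In all the cases above, $\Delta$ is asymptotically proportional to $L^n$ with $n=0$ or $\pm\frac12$. Moreover $\omega\Delta'\to0$. To see this, note that Eq. (14) bounds the first two derivatives of $\Delta$ with respect to $L$ by $\Delta$ itself. This settles $n=-\frac12$. For the other cases use $|y'|^2\le4\sup|y|\sup|y''|$, with suprema over $[L,\infty)$ when $n=0$ and over $[L,2L]$, up to a negligible term $O(\sup|y|^2)$, when $n=\frac12$. Take $y=\Delta-\Delta(0)$ in the first case. In the second, take the $O(L^{-3/2})$ remainder left by Eq. (13).

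The golden-rule conductance $\mathcal G$ between the two edges is proportional to $\beta\int dt\,e^{-J(t)}$, where $e^{-J}$ is the correlator of the tunneling operator [9]. Shifting $t$ by $-i\beta/2$ gives $J=J_0+F(t)$, with

$$
J_0=2\int\frac{\sigma(dE)}E\tanh\frac{\beta E}4,\qquad F=2\int\frac{\sigma(dE)}E\,\frac{1-\cos Et}{\sinh(\beta E/2)} .
$$

The partial fractions of $\tanh$ give $J_0=4\sum_{l\ \rm odd}\Delta(2\pi Tl)/l$, summed over $l>0$. We sum by parts, using $2\sum_{l\ {\rm odd},\,l\le x}1/l=\ln(2e^\gamma x)+O(1/x)$:

$$
J_0=2\int_{\omega_T}^\infty\Delta\,\frac{d\omega}\omega+o(1),\qquad\omega_T=\pi e^{-\gamma}T .
$$

The remainder is at most a constant times $\int|\omega\Delta'|\,dx/x^2$, taken at $\omega=2\pi Tx\ge\omega_T$. It vanishes as $T\to0$ by dominated convergence.

For $F$, put $E_0=\min(T,1/|t|)$ and $x=E/E_0$. For each fixed $x$ we have $\Delta(xE_0)/\Delta(E_0)\to1$. By the continuity theorem for Stieltjes transforms, the finite measures $\sigma(E_0dx)/[E_0\Delta(E_0)(1+x^2)]$ therefore converge weakly to $dx/(1+x^2)$. The integrand of $F/4Tt^2$ is

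$$
\frac{1-\cos Et}{(Et)^2}\cdot\frac{\beta E/2}{\sinh(\beta E/2)} .
$$

Uniformly in $t$, this function of $x$ is equicontinuous, is $O(1/(1+x^2))$, and has an integral bounded away from zero. We may thus replace $\sigma(dE)$ by $\Delta(E_0)\,dE$, and obtain

$$
F=2\Delta(E_0)\,[1+o(1)]\ln\cosh\pi Tt
$$

uniformly in $t$.

From now on $L=\ln(\Lambda/T)$. For $T|t|\le L^2$ we have $\Delta(E_0)/\Delta(\omega_T)\to1$. For larger $|t|$, $F$ exceeds a constant times $\sqrt{T|t|}$, and that range is negligible. Integrating over $t$ gives

$$
\mathcal G(T)\propto\frac1{T^2}\,\frac{\Gamma(\Delta)}{\Gamma(\Delta+\frac12)}\bigg|_{\omega_T}\exp\left[-2\int_{\omega_T}^\Lambda\Delta(\omega)\frac{d\omega}\omega\right].\tag{15}
$$

Here and below, $\propto$ means that the ratio tends to a positive constant as $T\to0$.

For a closed contact $G=\mathcal G$ with $\Delta=\Delta_e$. For an open one $G=\nu e^2/2\pi-\mathcal G$ with $\Delta=\Delta_q$. Since $\Delta_e\Delta_q=1$, exactly one of the two is stable unless $\zeta(0)=\nu$. Equations (9) and (15) prove Eq. (1).

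For a wedge with $\nu\le1/3$, and for every channel, the stable contact is the closed one. The remainders in Eqs. (10)–(13) are integrable in $L$, so

$$
G\propto T^{2/\nu-2}\,L^{-2B(\alpha)/\nu}\qquad\text{(wedge)},\tag{16}
$$

$$
G\propto T^{2\zeta_p/\nu-2}\,L^{2B_p\zeta_p/\nu}\qquad\text{(channel, }0<p<1).\tag{17}
$$

Neither exponent in Eq. (16) depends on $\xi$.

For the straight bar, Eq. (13) gives $d\ln(1/\omega)=(z/\chi-1/z)\,dz$, and therefore

$$
G\propto\frac{1}{T^{2}\sqrt z}\exp\left[-\frac2\nu\left(\frac{z^3}{3\chi}-z\right)\right],\qquad z^2=1+2\chi\left[\ln\frac{2z\Lambda_w}{\pi T}-1\right].\tag{18}
$$

The result of Refs. [4,5] is $G_0=T^{-2}\exp(-2z_0^3/3\nu\chi)$ with $z_0^2=1+2\chi\ln(\Lambda_w/T)$. (The $\xi$ of IN plays the role of $\chi$.) Expanding $z$ about $z_0$, we find

$$
\frac G{G_0}\propto z_0^{-1/2}\exp\left[-\frac{2z_0}\nu\left(\ln\frac{2z_0}\pi-2\right)\right].
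$$

Thus $G_0$ has the correct leading exponent, but it overestimates $G$ by a factor that diverges as $T\to0$.

*Electron tunneling model* – Now let the vacuum form a slit with $d(s)=d_0(s/d_0)^p$ at large $s$. Exchanging $X$ and $Y$ exchanges $A_+$ and $A_-$. The results for the channel therefore apply with $\zeta\to1/\zeta$ and $w_0\to d_0$. For $0<p<1$ the closed contact has

$$
G\propto T^{2/(\nu\zeta_p)-2}\,L^{-2B_p/(\nu\zeta_p)} .\tag{19}
$$

The power of $T$ changes sign at

$$
p_c=\frac{2\nu^2}{1+\nu^2},\tag{20}
$$

which is $1/5$ for $\nu=1/3$, at any Coulomb strength.

For $p>p_c$ the conductance vanishes as $T\to0$. For $p<p_c$ it turns upward, as IN found for $p=0$, and Eq. (19) holds only while $G$ remains small. The stable contact is then the open one, for which

$$
\frac{\nu e^2}{2\pi}-G\propto T^{2\nu\zeta_p-2}\,L^{2\nu\zeta_pB_p}.\tag{21}
$$

The shape of the slit thus selects between an insulator and a perfectly transmitting contact. We rely on the usual scaling picture [2,6] for the statement that a contact of intermediate strength flows to the stable limit. We have not proved that statement.

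For the straight slit, Eq. (15) gives

$$
G\propto\frac z{T^2}\,e^{-2z/\nu\chi}\ \ \text{(closed)},\qquad\frac{\nu e^2}{2\pi}-G\propto\frac1{T^2\sqrt z}\,e^{-2\nu(z^3/3\chi-z)}\ \ \text{(open)},\tag{22}
$$

with $z$ as in Eq. (18). The first formula exceeds that of IN by the diverging factor $z_0$.

The limiting exponents are approached logarithmically, so a comparison with experiment should use $\zeta\simeq\sqrt{\eta_+/\eta_-}$. As an estimate, take a parabolic slit ($p=1/2$) at $\nu=1/3$, with $v=10^5$ m/s, $\xi=0.2$ and $d_0=a=30$ nm. Then $\mathcal L=6$ corresponds to $\omega\approx40$ mK, where Eq. (11) gives $2\Delta_e-2\approx2.4$. The short-range value is $4$, and the zero-temperature limit is $2\sqrt3-2\approx1.46$.

Our result for wedges differs from that of PSA. They inferred, from numerical data and an expansion about $\alpha=\pi/2$, that $\zeta$ saturates at a value depending on $\alpha$ and $\xi$. Equations (5), (6) and (10) show that $\zeta\to1$ at fixed $a$. The reason is that the interaction between different arms of a wedge stays bounded, while the self-interaction of each arm grows as $\ln\ell$. Hence there is no critical angle at zero temperature for $\nu\le1/3$. For $\nu=1$ the sign of $B$ decides stability, which reproduces their transition at $\alpha=\pi/2$.

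Their numerical data are consistent with this slow drift. Near $\alpha=\pi/2$ we have $B\simeq0.754\cos\alpha$. At $\xi=1$ and $a\omega/v=0.1$, Eq. (10) gives $\eta_\pm\approx3.7$ and $\zeta\approx1+0.20\cos\alpha$, against their fitted slope $0.212$. Their quoted weak-coupling coefficient, $1.51$, is twice ours, and we have not traced that factor. Finally, the local models of Refs. [6,7] already express the exponent through a ratio of two velocities, and Ref. [7] estimates these by logarithms for a straight gate. Equations (5) and (6) establish such a formula for the nonlocal interaction and curved edges, with an error bound.

In summary, we have obtained the tunneling exponent of a mirror-symmetric point contact with LRCI from two Coulomb integrals along its edges. At low temperature it is fixed by $\nu$ and the shape index $q$ alone. The suppression and enhancement found by IN are the endpoints $q=\pm1$ of this family, and the short-range exponent is its midpoint $q=0$. The stable contact changes from closed to open at $q=-(1-\nu^2)/(1+\nu^2)$.
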